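\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{
\par\noindent{\em #1}. }{\hfill\framebox(6,6){}\par\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ms}{\mathbf{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{On the number of Jordan blocks of elements of order $p$\\
in irreducible representations of the classical algebraic groups\\
with arbitrary highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a classical algebraic group of rank $r$ in characteristic
$p>2$. For every element $x\in G$ of order $p$ and every irreducible
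representation $\phi$, the ratio of the number of Jordan blocks of size
$p$ of $\phi(x)$ to $\dim\phi$ is determined up to a factor depending
on $p$ alone. The same is done for the blocks of size greater than any
given $t\ge1$. The answer is read off from a tensor product of exterior
powers and spin modules. Suprunenko obtained a lower bound linear in $r$
when the highest weight $\om$ satisfies $\sigma_x(\om)\ge p-1+c_x$.
One consequence of our result is a bound of order $r^k$ when
$\sigma_x(\om)\ge p-1+kc_x$, and this exponent is best possible.
\end{abstract}

We give two-sided estimates, uniform in the rank, the element and the
highest weight, for the numbers of large Jordan blocks of elements of
order $p$ in irreducible representations of the classical groups.
Let $K$ be an algebraically closed field of characteristic $p>2$, let $G$
be one of the simply connected simple groups $A_r(K)$, $B_r(K)$, $C_r(K)$,
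$D_r(K)$, let $V$ be its standard module, and put $n=\dim V$. The
fundamental weights $\om_i$ and the weights $\ep_i$ are numbered as by
Bourbaki.

For $x\in G$ of order $p$ let $\tau_x$ be the homomorphism from the weight
lattice to $\mathbb Z$ that takes the simple roots to the labels of the
Dynkin diagram of $x$. Let $e_1\ge\dots\ge e_n$ be its values on the
weights of $V$, and put $c_x=e_1$. If $\om=\sum p^j\om^j$ with
$p$-restricted $\om^j$, put $\bar\om=\sum\om^j$ and
$\sigma_x(\om)=\tau_x(\bar\om)$. Below $\phi$ is the irreducible
representation with highest weight $\om$, and $n_\phi(x,t)$ is the number
of Jordan blocks of $\phi(x)$ of size greater than $t$. Thus
$n_\phi(x)=n_\phi(x,p-1)$ counts the blocks of size $p$.

Suppose that $x$ lies in a naturally embedded subgroup $G_m$ of the same
type and rank $m$. Suprunenko \cite[Theorem 1]{Su01} proved that if
$\sigma_x(\om)\ge p-1+c_x$, then $n_\phi(x)$ exceeds $r-m$ in type $A$ and
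$2(r-m)$ in the other types, apart from a few small values of $m$ and
$r-m$. We remove the assumptions on $x$ and $\om$ and find the true order
of magnitude.

Let $\Phi_i$ be the spin or half-spin module with highest weight $\om_i$
if $G=B_r(K)$, $i=r$, or $G=D_r(K)$, $i\ge r-1$. Otherwise let
$\Phi_i=\Lambda^iV$. For $\bar\om=\sum a_i\om_i$ set
\[
\Phi(\om)=\bigotimes_i\Phi_i^{\otimes a_i},\qquad
P_t(\om,x)=\frac1{\dim\Phi(\om)}\sum_{\tau_x(\mu)\ge t}\dim\Phi(\om)_\mu .
\]
The number $P_t(\om,x)$ is elementary. For instance, the generating
function of the values of $\tau_x$ on $\Lambda^iV$ is the $i$th elementary
symmetric function of $z^{e_1},\dots,z^{e_n}$.

\begin{theorem}\label{mt}
There is a constant $C$, depending only on $p$, such that
\[
C^{-1}P_t(\om,x)\dim\phi\ \le\ n_\phi(x,t)\ \le\ C\,P_t(\om,x)\dim\phi
\]
for all $G$, all $x\in G$ of order $p$, all dominant $\om$, and
$1\le t\le p-1$.
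\end{theorem}

\begin{corollary}\label{c1}
For every integer $k\ge0$ there is $c(p,k)>0$ such that
$\sigma_x(\om)\ge p-1+kc_x$ implies $n_\phi(x)\ge c(p,k)\,r^k$.
For every $k$ and every fixed $x\in G_m$ of order $p$, the exponent $k$ is
best possible as $r\to\infty$.
\end{corollary}

The {\em height} of $\om_i$ will mean $\min\{i,n-i\}$. Write $\bar\om$ as
a sum of fundamental weights, let $h_1\ge h_2\ge\dots$ be the heights of
the summands, and put $\ell=\ell(\om)=\sum h_j$. If no spin weight occurs,
draw columns of heights $h_j$ and write $e_i$ in the $i$th box of each
column. The entries add up to $\sigma_x(\om)$. If $\sigma_x(\om)\ge p-1$,
let $\kappa$ be the least number of boxes whose entries add up to at least
$p-1$. Clearly, $\kappa\le p-1$.

\begin{corollary}\label{c2}
Let $x\in G_m$, $\sigma_x(\om)\ge p-1$, and $r\ge\ell+2$. Then
$n_\phi(x)/r^{\ell-\kappa}$ lies between two positive constants depending
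only on $p$, $m$, and $\ell$.
\end{corollary}

\begin{corollary}\label{c3}
Let $x$ be a long root element of $A_r(K)$ or $C_r(K)$. Then, up to a
factor bounded above and below in terms of $p$, the ratio
$n_\phi(x)/\dim\phi$ equals
\[
\prod_{v=1}^{p-1}\min\Bigl\{1,\frac{h_v+h_{v+1}+\cdots}{r}\Bigr\}.
\]
\end{corollary}

Bounds linear in $r$ were first obtained in \cite{Supl} for $p$-large
representations, that is, for $\bar\om$ with value at least $p$ on the
maximal root. For $p\le\sigma_x(\om)<p-1+c_x$ the examples of
\cite[Proposition 2]{Su01} show that $n_\phi(x)$ may remain bounded as $r$
grows. By Corollary~\ref{c2}, for fixed $x$ and $\om$ this happens exactly
when $\ell=\kappa$. Later Suprunenko \cite{Su18} and Suprunenko, Busel, and
Osinovskaya \cite{SBO} constructed special composition factors in
restrictions to subsystem subgroups with two simple components. In
\cite{SBO} these yield lower bounds for the number of blocks of maximal
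size of certain unipotent elements in $p$-restricted representations whose
highest weights are large with respect to $p$. Codimensions of eigenspaces,
which correspond to $t=1$, are studied by Retegan \cite{Re} for modules of
dimension $O(r^3)$. We know of no earlier two-sided estimate valid for all
highest weights.

Our constants are not computed, so the explicit inequalities of these
papers are not superseded for small $r$, nor is the coefficient of $r$ in
\cite{Su01}. We do not treat $p=2$.

As in \cite{Su01}, we restrict to commuting subsystem subgroups and apply
the minimal polynomial theorem of \cite{Sump}. The difference is that we
describe a typical composition factor instead of constructing particular
ones. Proposition~\ref{sym} can be compared with the theorem of Kleshchev,
Larsen, and Tiep \cite[Theorem A]{KLT}, which finds the largest number of
disjoint transpositions having a common $(-1)$-eigenvector in an
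irreducible module for a symmetric group. The counting of branches in
Lemma~\ref{link} is in the spirit of the entropy compression method
(cf.~\cite{MT}).

\section{Notation and preliminary comments}

We write $M(\lambda)$ for the irreducible module with highest weight
$\lambda$, $T$ for a maximal torus, $X_\beta$ for a root element of the Lie
algebra, and $\beta^\vee$ for a coroot. ``Restricted'' means
$p$-restricted. The coordinates $\mu_i$ of a weight are its coefficients
with respect to the $\ep_i$; in type $A$ we extend modules to $GL(V)$ when
using them. The irreducible polynomial $GL(V)$-module associated with a
partition $\nu$ is $L(\nu)$, and $X_{ij}$ are the matrix units in
$\mathfrak{gl}(V)$. The irreducible restricted $\mathfrak{sl}_2$-modules
are $L_0,\dots,L_{p-1}$.

For a module $M$ the symbol $\PP_M$ refers to a random weight $\mu$ chosen
with probability $\dim M_\mu/\dim M$. Cocharacters thereby become integer
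random variables. We fix $t$ with $1\le t\le p-1$ and put
\[
R_M(x)=\dim (x-1)^tM/\dim M .
\]
Up to a factor of at most $p$, the numerator is the number of blocks of
size greater than $t$. It is not less than the sum of the corresponding
numbers for the quotients of any $x$-invariant filtration.

Most statements below concern sequences of groups and modules with $p$
fixed and $n\to\infty$; the index of the sequence is suppressed. We write
$f\lesssim g$ for $f=O(g)$, $f\asymp g$ if $f\lesssim g\lesssim f$, and
$f\sim g$ for $f=(1+o(1))g$. In proving an estimate for all sequences we
may pass to subsequences. A random variable $\xi$ counting objects from a
set of size $N\to\infty$ is called {\em linear} if $\PP(\xi\le f)\to0$
whenever $f=o(N)$. Equivalently, $\limsup\PP(\xi\le\delta N)$ tends to $0$
with $\delta$.

We use Steinberg's tensor product theorem and the following results.
\begin{itemize}
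\item[(F1)] The largest block of $\phi(x)$ has size
$\min\{p,\sigma_x(\om)+1\}$ \cite{Sump}. The largest block in a tensor
product of unipotent blocks of sizes $i+1,j+1\le p$ has size
$\min\{p,i+j+1\}$ \cite[VIII.2.7]{Fe}.
\item[(F2)] A restricted irreducible module has the same set of weights as
the corresponding Weyl module \cite{Pr}.
\item[(F3)] For a cocharacter $\chi$, the top $\chi$-weight space of
$M(\lambda)$ is irreducible under the centralizer of $\chi$ \cite{Sm}. If
$\lambda$ is restricted, then $M(\lambda)$ is irreducible under the Lie
algebra, and only the highest weight line is annihilated by all positive
root elements \cite[II.3]{Ja}. Hence in this case a vector annihilated by
all $X_\beta$ with $\chi(\beta)>0$ lies in the top $\chi$-weight space.
\item[(F4)] If $\nu$ is a restricted partition of $d<n$, then $L(\nu)$
embeds into $V^{\otimes d}$ \cite[6.4]{Gr}.
\item[(F5)] A restricted $\mathfrak{sl}_2$-module annihilated by the
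$(p-1)$th powers of both root elements is completely reducible \cite{Jac}.
\end{itemize}

\begin{lemma}\label{prob}
{\rm(i)} If the joint distribution of integer random variables $\xi_i$ is
invariant under all sign changes, then
\[
2^{-t-1}\PP\bigl(\textstyle\sum|\xi_i|\ge t\bigr)\le
\PP\bigl(\sum\xi_i\ge t\bigr)\le\PP\bigl(\sum|\xi_i|\ge t\bigr).
\]

{\rm(ii)} Let $(\xi_i)$ and $(\xi_i')$ be two families of independent
nonnegative integer random variables. If $C\ge1$ and
$\PP(\xi_i\ge j)\le C\,\PP(\xi'_i\ge j)$ for all $i$ and $1\le j\le t$,
then $\PP(\sum\xi_i\ge t)\le C^t\,\PP(\sum\xi'_i\ge t)$.

{\rm(iii)} Let $F=\bigotimes F_i$, where $F_i$ is an
$\langle x\rangle$-module of dimension at most $D$ with a block of size
$j_i+1$, and $\sum j_i\ge t$. Then $R_F(x)\ge D^{-t}$.
\end{lemma}

\begin{proof}
If nonnegative integers have sum at least $t$, one can select at most $t$
of them with the same property. In (i), given the $|\xi_i|$, the selected
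variables are all nonnegative with probability at least $2^{-t}$, and the
sum of the others is nonnegative with probability at least $1/2$. In (ii)
retain each $\min\{\xi_i,t\}$ independently with probability $1/C$ and
replace it by $0$ otherwise. The result is stochastically dominated by
$\xi_i'$, and the selected terms are retained with probability at least
$C^{-t}$. In (iii) apply (F1) to the selected factors and filter the
product of the others by trivial modules.
\end{proof}

Write $V=V_0\oplus V_1\oplus\dots\oplus V_s$, orthogonally if there is a
form, where $x$ is trivial on $V_0$ and $V_1,\dots,V_s$ are nontrivial and
(orthogonally) indecomposable. Put $s(x)=s$. Each $V_i$ with $i>0$ consists
of one block or two equal blocks, and its type is determined by the block
size. It carries a restricted completely reducible action of $SL_2(K)$
preserving the form and extending that of $x$. The resulting homomorphism
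$SL_2(K)^s\to G$ gives a factorization $x=x_1\cdots x_s$ and commuting
cocharacters $\tau_i$. After a conjugation $\tau=\sum\tau_i$ is $\tau_x$.
On any module the joint distribution of the $\tau_i$ is invariant under
sign changes and under permutations of summands of the same type.

The operator $(x-1)^t$ raises $\tau$-weights by at least $2t$. Considering
the weights $\le-t$ and $>-t$ separately, we obtain
\begin{equation}\label{up}
R_M(x)\le2\,\PP_M(\tau\ge t)
\end{equation}
for every $G$-module $M$. For large $n$ the cocharacter $\tau_1$ lies in a
subsystem subgroup of type $A_{2p+1}$, $C_{p+1}$, or $D_{p+1}$, and its
dominant conjugate there dominates the coroot of the maximal root. The Weyl
group of this subgroup has bounded order. So for a long root $\gamma$
\begin{equation}\label{root}
\PP_M(\gamma^\vee\ge t)\lesssim\PP_M(\tau_1\ge t)\le2\,\PP_M(\tau\ge t).
\end{equation}

\begin{lemma}\label{thin}
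Let $x'$ be a product of some of the $x_i$ and let $\tau'$ be the sum of
the corresponding $\tau_i$. For every $G$-module $M$ we have
$R_M(x')\le R_M(x)$ and $\PP_M(\tau'\ge t)\le2\,\PP_M(\tau\ge t)$.
If $D\ge1$ and $x'$ contains $\min\{s_j,\max\{p,\lceil s_j/D\rceil\}\}$ of
the $s_j$ factors of each type $j$, then
\[
\PP_M(\tau\ge t)\le2^{t+1}(pD)^t\,\PP_M(\tau'\ge t).
\]
\end{lemma}

\begin{proof}
The first inequality holds because $x'$ lies in the closure of the class of
$x$. The second follows from the symmetry under sign changes. A random
type-preserving permutation moves any given set of at most $t$ factors into
$x'$ with probability at least $(pD)^{-t}$. Together with
Lemma~\ref{prob}(i) this gives the third.
\end{proof}

\begin{lemma}\label{nil}
Let $M$ be a restricted irreducible module, $\gamma$ a long root, and
$0\le u\le p-2$. If $X_\gamma^{u+1}M=0$, then $\gamma^\vee\le u$ on all
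weights of $M$.
\end{lemma}

\begin{proof}
By (F5), under the subalgebra $\mathfrak s\cong\mathfrak{sl}_2$ of $\gamma$
the module $M$ is a direct sum of modules $L_i$ with $i\le u$. Grading each
$L_i$ by $i,i-2,\dots,-i$ gives a canonical grading of $M$, which is
preserved by the torus $\gamma^\vee$. The Lie algebra of $G$ is the direct
sum of $\mathfrak s$ and copies of $L_0$ and $L_1$. Since
$L_1\otimes L_i=L_{i+1}\oplus L_{i-1}$ for $i\le p-2$ (with $L_{-1}=0$),
each $X_\beta$ has degree $\gamma^\vee(\beta)$ in the canonical grading.
Thus the Lie algebra preserves the difference between this grading and the
grading by $\gamma^\vee$. By irreducibility the difference is constant. It
is zero because both gradings are symmetric.
\end{proof}

\section{Restrictions to many commuting subgroups}

Consider a sequence of nonzero finite-dimensional spaces $W$, each with a
set of $N\to\infty$ {\em sites}. Suppose that for each site $a$ we have
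orthogonal idempotents $\pi_a,\rho_a$ on $W$ and a set of operators
$\cJ_a$, and for each ordered pair of distinct sites a set of operators
$\cF_{ab}$. Assume the following.
\begin{itemize}
\item[(a)] The sets $\cJ_a$ and $\cF_{ab}$ have bounded size. Operators
with no common index commute. Every permutation of the sites is induced on
these data by an element of $GL(W)$, up to rescaling the members of
$\cJ_a$ and $\cF_{ab}$.
\item[(b)] The members of $\cJ_a$ have rank $o(\dim W)$, and those of
$\cF_{ab}$ map $W$ into $\rho_aW$.
\item[(c)] For distinct $a,b,c$, a vector fixed by $\pi_a,\pi_b$ and
annihilated by $\cJ_a,\cJ_b,\cF_{ab},\cF_{bc}$ is annihilated by
$\cF_{ac}$.
\end{itemize}
A {\em cell} $W(A,S)$ is the joint eigenspace on which $\pi_a=1$ exactly
for $a\in A$ and $\rho_a=1$ exactly for $a\in S$. So each site has three
possible states. For a subspace $Z\subset W(A,S)$ put
\[
\ms(Z)=\frac{N!}{|A|!\,|S|!\,(N-|A|-|S|)!}\cdot\frac{\dim Z}{\dim W}.
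\]
By symmetry $\ms(Z)\le1$. Moving a site from $A$ to $S$ multiplies the
multinomial coefficient by $|A|/(|S|+1)$, and any move out of $A$
multiplies it by at least $|A|/N$. Changing at most $\epsilon N$ states
alters it by a factor of at most $e^{f(\epsilon)N}$. Here and below
$f(\epsilon)$ denotes a function tending to $0$ with $\epsilon$.

\begin{lemma}\label{link}
Let $\delta>0$. Suppose that some cells with $|A|\ge\delta N$ and,
uniformly, $|S|=o(N)$ have total dimension $\gtrsim\dim W$. Then for each
$\epsilon>0$ and all large $N$ there are a set $E$ of at most $\epsilon N$
sites and a subspace $Z$ of a cell $W(A,S)$ such that $|A|\ge\delta N/2$,
$S\subset E$, $\ms(Z)\ge e^{-\epsilon N}$, and $\cJ_aZ=\cF_{ab}Z=0$ for all
$a\in A\setminus E$ and $b\notin E\cup\{a\}$.
\end{lemma}

\begin{proof}
We first choose a cell. An operator $F\in\cF_{ab}$ maps the given cells
into the sum of the cells with $a\in S$ and $|S|=o(N)$. By symmetry this
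sum has dimension $o(\dim W)$. Also $F$ does not change states outside
$\{a,b\}$, and at most nine cells agree outside $\{a,b\}$. Hence the sum of
$\dim FW(A,S)$ over the given cells is $o(\dim W)$. The same holds for
$F\in\cJ_a$. There are $O(N^2)$ possible pairs $(|A|,|S|)$. By averaging,
one of the given cells $W_0=W(A,S)$ satisfies $\ms(W_0)\gtrsim N^{-2}$ and
\[
\sum_{a\ne b}\theta_{ab}=o(N^2),\qquad\text{where}\quad
\theta_{ab}=\sum_{F\in\cF_{ab}\cup\cJ_a}\frac{\dim FW_0}{\dim W_0}.
\]

Fix a large integer $B$. Divide the sites into $[N/B]$ {\em clusters} of
size between $B$ and $2B$, each with a chosen site from $A$, its
{\em centre}. The {\em local} operators of a cluster are the members of
$\cF_{ab}\cup\cJ_a$ with $a,b$ in the cluster and $a\in A$. For fixed $b$
the number $\theta_{ab}$ is the same for all $a\in A\setminus\{b\}$. So the
sum of $\dim FW_0$ over all local operators is $o(N)\dim W_0$.

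To {\em test} a subspace $Z$ by $F$ is to split the process into two
branches, with subspaces $Z\cap\ker F$ and $FZ$. Their dimensions add up to
$\dim Z$. The second branch is called a {\em success}. Starting with $W_0$,
take the clusters in turn and test by their local operators. After a
success discard the cluster and go on to the next one.

For commuting $F$ and $F'$ we have
\[
\dim F(Z\cap\ker F')+\dim FF'Z\le\dim FZ .
\]
Applying this to the tests $F'$ of the earlier clusters, we see that the
branches with a success at a given local operator $F$ have total dimension
at most $\dim FW_0$. Hence at least half of $\dim W_0$ is carried by
branches with $o(N)$ successes. There are $e^{o(N)}$ such branches. Take
the largest, and project it onto suitable states of the discarded sites.
We obtain a subspace $Z_1$ of a cell, with $\ms(Z_1)\ge e^{-o(N)}$, that is
annihilated by the local operators of all remaining clusters.

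Now go through the remaining clusters, keeping a stack that is initially
empty. If the stack is empty, put the new cluster on it. Otherwise let $a$
be the centre of the new cluster and $b$ that of the top one, and test by
the members of $\cF_{ab}\cup\cF_{ba}$. If there is no success, put the new
cluster on the stack. After a success discard both clusters, and branch
further by projecting onto the possible states of $a$ and $b$. Stop a
branch when it has $k=[N/B^2]$ successes. The dimensions of the final
subspaces add up to at least $\dim Z_1$.

At most $\binom{[N/B]}jC_1^j$ branches have $j$ successes; the constants
$C_i$ do not depend on $B$. A success moves one site from $A$ to $S$ and
can change only one other site, which also lies in $A$. Throughout,
$|A|\ge\delta N/2$ and $|S|<3k$. So each success multiplies the multinomial
coefficient by at least $\delta^2N/(12k)\ge1$. Since $\ms\le1$, the stopped
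branches contribute to $\ms(Z_1)$ at most
\[
\binom{[N/B]}kC_1^k\Bigl(\frac{12k}{\delta^2N}\Bigr)^k\le(C_2/B)^k .
\]
For $B>C_2$ this is $o(\ms(Z_1))$. Hence some other branch ends in a
subspace $Z$ with $\ms(Z)\ge e^{-o(N)}(1+C_1)^{-N/B}$.

Let $E$ be the union of $S$ and all discarded clusters. Then
$|E|\le4N/B+o(N)$. The operators applied at discarded clusters commute with
those of the surviving ones. So $Z$ is annihilated by the local operators
of the surviving clusters, and by $\cF_{ab}$ and $\cF_{ba}$ for consecutive
centres in the final stack. Condition (c), applied along paths through the
centres, gives all the required equalities. It remains to take $B$ large.
\end{proof}

For the first application we define sites $a=1,\dots,N$ in $G$ as follows:
\[
\begin{array}{lll}
N=[n/2],&(\xi_a^1,\xi_a^2)=(\ep_a,-\ep_{n+1-a})&\text{for }A_r(K),\\
N=r,&(\xi_a^1,\xi_a^2)=(\ep_a,\ep_a)&\text{for }C_r(K),\\
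N=[r/2],&(\xi_a^1,\xi_a^2)=(\ep_{2a-1},\ep_{2a})&\text{for }B_r(K),\ D_r(K).
\end{array}
\]
The coordinates occurring in $\xi^1_a,\xi^2_a$ are said to belong to the
site $a$. The long roots $\gamma_a=\xi_a^1+\xi_a^2$ define commuting
subalgebras $\mathfrak s_a\cong\mathfrak{sl}_2$. For dominant $\lambda$ the
numbers $\lambda^{(a)}=\gamma_a^\vee(\lambda)$ form a partition. Put
\[
q_u(\lambda)=\sum_a\max\{\lambda^{(a)}-u,0\}.
\]

\begin{proposition}\label{dense}
Let $M=M(\lambda)$ be restricted and $1\le v\le p-1$. Assume that
$q_{v-1}(\lambda)\gtrsim n$ and $\dim X_{\gamma_1}^{p-1}M=o(\dim M)$.
Choose a factor $\bigotimes_aL_{i_a}$ in a composition series of $M$ under
$\bigoplus\mathfrak s_a$, with probability proportional to its dimension.
Then the number of sites with $i_a\ge v$ is linear.
\end{proposition}

\begin{proof}
Otherwise there is $u$ with $0\le u<v$ such that the number of sites with
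$i_a\ge u$ is linear, but the number with $i_a>u$ is not. In the restricted
enveloping algebra of $\mathfrak s_a$ choose, in the same way for all $a$,
orthogonal idempotents with the following actions on irreducible modules.
The idempotent $\pi_a$ projects $L_u$ onto its highest weight line and
annihilates the other $L_i$. The idempotent $\rho_a$ is $1$ on $L_i$ for
$i>u$ and $0$ for $i\le u$. Let $\cJ_a$ be a basis of the two-sided ideal
generated by $X_{\pm\gamma_a}^{p-1}$.

The roots $\beta$ with $\gamma_a^\vee(\beta)=1$ have the form
$\xi_a^i+\eta$, where $\eta=0$ or $\eta=\pm\ep_j$ with $j$ outside $a$. We
call $y=(i,\eta)$ a {\em direction} and write $X_\beta=X_{a,y}$. Let
$\cF_{ab}$ consist of the $\rho_aX_{a,y}$ with $j$ in the site $b$. If
$\eta$ involves neither $a$ nor $b$, then up to a nonzero scalar
\begin{equation}\label{br}
X_{a,y}=[X_{\xi_a^i-\xi_b^i},X_{b,y}].
\end{equation}

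Let $w=\pi_aw\ne0$ and $\cJ_aw=0$. By (F5), $w$ is a highest weight vector
of a copy of $L_u$. Since $X_{a,y}$ is a highest weight vector of a copy of
$L_1$, the vector $X_{a,y}w$ is zero or generates $L_{u+1}$. Thus
\begin{equation}\label{mark}
\rho_aX_{a,y}w=X_{a,y}w .
\end{equation}
Now (\ref{br}) gives (c) for $W=M$, and (a) and (b) are clear. In a given
composition factor, the sites with $i_a=u$ have $\pi_a=1$ independently
with probability $1/(u+1)$. So along a subsequence Lemma~\ref{link} applies
with some $\delta>0$.

Put $k=[\delta'N]$, where $0<\delta'<\delta/32$ is so small that
$k\le q_u(\lambda)$. Take $\epsilon$ small compared with $\delta'$. Let
$Z,A,S,E$ be given by the lemma, and put $A'=A\setminus E$. Call a
direction {\em exceptional} unless $\eta=\pm\ep_j$ with $j$ in a site
outside $E$. There are at most $9\epsilon N$ exceptional directions; we
order them. The space $Z$ lies in the $T$-invariant space $Z^+$ of vectors
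annihilated by $X_{\gamma_a}$, $X_{-\gamma_a}^{u+1}$, and $X_{a,y}$ for all
$a\in A'$ and all nonexceptional $y$.

A {\em monomial} is a product $X_{a_1,y_1}\cdots X_{a_j,y_j}$ with distinct
$a_i\in A'$ and exceptional $y_i$. Fix distinct $a_1,\dots,a_k\in A'$.
{\em We claim that the monomials of length $k$ with these sites and with
$y_1\le\dots\le y_k$ have zero common kernel on $Z^+$.}

For a set $U$ of sites put $\chi_U=\sum_{a\in U}\gamma_a^\vee$. Commutators
of the factors of a monomial have $\chi_{A'}$-degree $2$, so they
annihilate $Z^+$ and commute with the factors. Hence the order of the
factors does not matter on $Z^+$. By (\ref{br}), applying
$X_{\xi_a^i-\xi_b^i}$ replaces a site $b$ of the monomial by an unused site
$a\in A'$. So whether a monomial annihilates a given $w\in Z^+$ depends
only on its multiset of directions.

Suppose that the claim fails, and take a weight vector $w\neq0$ of weight
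$\mu$ in the common kernel. Let $j<k$ be the greatest length of a monomial
with nonzero value $w'$ on $w$. Its set of sites $U$ can be any $j$-subset
of $A'$. Let $a\in A'\setminus U$, and let $U'$ be $U$ or $U\cup\{a\}$.

We check that $X_\beta w'=0$ if $\chi_{U'}(\beta)>0$. Suppose first that
$\beta=\gamma_b$, or $X_\beta=X_{b,y}$ with $y$ nonexceptional, where
$b\in U'$. Then $X_\beta w=0$. Also $X_\beta$ commutes with the factors of
the monomial, because a root of $\chi_{U'}$-degree at least $2$ has degree
exactly $2$ and involves only coordinates of $U'$. If $y$ is exceptional,
take $c\in A'\setminus U'$. Then $X_{c,y}w'=0$ by the maximality of $j$,
and $X_{b,y}w'=0$ follows from (\ref{br}) and the first case.

By (F3), $w'$ has $\chi_{U'}$-weight
$\lambda^{(1)}+\dots+\lambda^{(|U'|)}$. Comparing the two choices of $U'$
gives $\gamma_a^\vee(\mu)=\lambda^{(j+1)}$. This holds for all $a\in A'$,
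as $U$ is arbitrary. Therefore
\begin{equation}\label{ex}
\lambda^{(1)}+\dots+\lambda^{(j)}=j(\lambda^{(j+1)}+1).
\end{equation}
Let $G'$ be the simple factor of the centralizer of $\chi_U$ having
$\gamma_a$ as a root. Under $G'$ the top $\chi_U$-weight space is a direct
sum of copies of a restricted irreducible module. A nonzero component of
$w'$ in one copy has the top $\gamma_a^\vee$-weight $\lambda^{(j+1)}$. So
it generates this copy under the parabolic subgroup stabilizing the line
$KX_{-\gamma_a}$. It is annihilated by $X_{-\gamma_a}^{u+1}$, and hence so
is the whole copy. Lemma~\ref{nil} gives $\lambda^{(j+1)}\le u$. Now
(\ref{ex}) yields $q_u(\lambda)\le j<k$. This contradiction proves the
claim.

The claim involves at most $2^{k+9\epsilon N}$ monomials. So one of them,
$F$, satisfies $\dim FZ\ge2^{-k-9\epsilon N}\dim Z$. By (\ref{mark}), $F$
moves $a_1,\dots,a_k$ from $A$ to $S$, and it changes no other state
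outside $E$. Projecting $FZ$ onto suitable states in $E$, we get a subspace
$Z'$ of a cell with
\[
\ms(Z')\ge e^{-f(\epsilon)N}2^{-k}\Bigl(\frac{\delta N}{8k}\Bigr)^k
\ge e^{-f(\epsilon)N}2^k .
\]
For small $\epsilon$ this exceeds $1$, which is impossible.
\end{proof}

The second application concerns $GL(V)$. For a partition $\nu$ of $d=o(n)$,
the number $q_u(\nu)$ counts the boxes outside the first $u$ columns. Let
$I$ be a set of fewer than $p$ coordinates with first element $i$. Let
$\Sigma_I$ be the average of the permutation matrices of $I$ in the group
algebra, and put $g_I=\prod_{j\in I\setminus\{i\}}X_{ij}$. Consider a
weight space of $V^{\otimes d}$ whose coordinates in $I$ equal $1$. There
$g_I$ takes basis tensors to basis tensors, and it identifies two of them
exactly when they differ by a permutation of $I$. So on this space
\begin{equation}\label{merge}
\ker g_I=\ker\Sigma_I,\qquad
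|I|!\,\Sigma_I=\Bigl(\prod_{j\in I\setminus\{i\}}X_{ji}\Bigr)g_I .
\end{equation}

\begin{proposition}\label{sym}
Let $\nu$ be a restricted partition of $d$, where $d\to\infty$ and
$d=o(n)$. Let $1\le v\le p-1$ and $q_{v-1}(\nu)\gtrsim d$. Let $\mu$ be a
weight of $L(\nu)$ equal to $1$ on disjoint $v$-sets $I_1,\dots,I_N$, where
$vN\sim d$. Choose a joint eigenspace of the $\Sigma_{I_a}$ on
$L(\nu)_\mu$, with probability proportional to its dimension. Then the
number of $a$ with $\Sigma_{I_a}=1$ is linear.
\end{proposition}

\begin{proof}
Let $I_a^u$ consist of the first $u$ elements of $I_a$, and let $i_a$ be
the first one. The assertion is trivial for the sets $I_a^1$. Suppose that
it holds for the $I_a^u$ but fails for the $I_a^{u+1}$, where $u<v$. On
$W=L(\nu)_\mu$ put $\rho_a=\Sigma_{I_a^{u+1}}$,
$\pi_a=\Sigma_{I_a^u}-\rho_a$, and $\cJ_a=\emptyset$. Let $\cF_{ab}$
consist of the operators $\rho_a\cdot(i\,j)$, where $i$ is the $(u+1)$th
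element of $I_a$ and $j\in(I_a\cup I_b)\setminus I_a^u$; here $(i\,i)=1$.

Write $g_a=g_{I_a^u}$. By (F4) and (\ref{merge}), $\cF_{ab}w=0$ means that
$X_{i_aj}g_aw=0$ for all these $j$. In the situation of (c), the vector
$g_ag_bw$ is therefore annihilated by $X_{i_ai_b}$ and by $X_{i_bj}$ for
$j\in I_c$, hence by $X_{i_aj}$. Since $g_b$ is injective on vectors fixed
by $\Sigma_{I_b^u}$, condition (c) follows. So Lemma~\ref{link} applies
along a subsequence.

Take $0\ne w\in Z$ and $U\subset A\setminus E$, and put
$w'=\prod_{a\in U}g_a\,w\ne0$. The operators $X_{i_aj}$ with $a\in U$ and
$j\notin\{i_b\mid b\in U\}$ commute. They annihilate $w'$ unless $j$ lies
in a site of $E$ or in no site. These remaining coordinates of $\mu$ add up
to at most $2\epsilon d$. So after applying at most $2\epsilon d$ of the
operators we reach a nonzero vector annihilated by all of them. By (F3),
\[
\nu_1+\dots+\nu_{|U|}\le u|U|+2\epsilon d .
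\]
Let $|U|$ be the smaller of $|A\setminus E|$ and the height of column $u+1$
of $\nu$. We obtain $\min\{|A\setminus E|,q_u(\nu)\}\le2\epsilon d$, which
is false for small $\epsilon$.
\end{proof}

\section{Weights of tensor products}

The next lemma gives a condition under which almost all of a tensor product
is its highest composition factor. Let $G$ be $GL(V)$ or a group of type
$B$, $C$, or $D$. Let $M=M(\lambda)$, so that $\lambda_1$ is the largest
coordinate of a weight of $M$. Let $\nu$ be a restricted partition of $d$,
and regard $Q=M\otimes L(\nu)$ as a $G$-module.

Take $N\ge2d$ disjoint nonempty sets of coordinates $I_1,\dots,I_N$ of
equal size. A basis vector of $V$ {\em belongs to} $I_i$ if its weight is
$\pm\ep_j$ with $j\in I_i$. Let $G_i$ be the subgroup $GL(I_i)$ acting on
these vectors, or its connected preimage in a spin group. Let
$T_0\subset T$ be a torus fixing all basis vectors that belong to the
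$I_i$. Denote by $M^-$ the direct sum of those composition factors of $M$
under $G_1T_0$ in which no weight has a coordinate in $I_1$ equal to
$\lambda_1$.

\begin{lemma}\label{tens}
For every character $\zeta$ of $T_0$,
\[
0\le\dim Q_\zeta-\dim M(\lambda+\nu)_\zeta\le
4\dim(M^-\otimes L(\nu))_\zeta+\frac{4d}N\dim Q_\zeta .
\]
\end{lemma}

\begin{proof}
The module $Q$ has a nondegenerate contravariant form, and its weight
$\lambda+\nu$ has multiplicity one. Let $Q_0$ be the submodule generated by
this weight space, and put $Y=Q_0^\perp$. Then $Y$ is a submodule without
the weight $\lambda+\nu$, and $Q_0/(Q_0\cap Y)\cong M(\lambda+\nu)$. So the
difference in question lies between $0$ and $2\dim Y_\zeta$.

Embed $L(\nu)$ into $V^{\otimes d}$ and grade it by the numbers $k_i$ of
tensor factors belonging to $I_i$. Choose $j_i\in I_i$, and let $\theta_i$
project $M$ onto the weight spaces with $j_i$th coordinate $\lambda_1$. In
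the image of $KG_i$ in $\operatorname{End}M$ choose an idempotent that is
$0$ on the composition factors annihilated by $\theta_i$ and $1$ on the
others. It lies in the two-sided ideal generated by $\theta_i$. Denote its
eigenvalue by $z_i$. Thus $Q_\zeta$ is graded by the {\em records}
$(k_1,z_1,\dots,k_N,z_N)$. Call a record {\em good} if for all $i$
\[
k_1+\dots+k_i<i/2,\qquad (1-z_1)+\dots+(1-z_i)<i/2 .
\]

Choose a record with probability proportional to the dimension of its
component. The $k_i$ are exchangeable, and so are the $z_i$. For
nonnegative exchangeable variables the successive averages form a reversed
martingale. By Doob's inequality, one of the averages reaches $1/2$ with
probability at most twice the mean. Hence the components of the records
that are not good have total dimension at most
\[
2\dim(M^-\otimes L(\nu))_\zeta+(2d/N)\dim Q_\zeta .
\]
It remains to show that the lexicographically largest record of a nonzero
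$w\in Y_\zeta$ is never good.

Suppose it is good. Then $k_1+\dots+k_i\le z_1+\dots+z_{i-1}$ for all $i$,
and $d\le\sum z_i$. We transform $w$ inside $Y$ in steps $i=1,\dots,N$,
preserving the later entries of its largest record. After step $i$, if
$z_i=1$, all weights of the $M$-part of $w$ will have $j_i$th coordinate
$\lambda_1$. We then call $j_i$ {\em available}.

For an available $j$ and a weight $\eta\ne\pm\ep_j$ of $V$, the operator
$X_{\ep_j-\eta}$ annihilates the $M$-part. If $j$ has not yet been used,
the operator simply replaces one tensor factor of weight $\eta$ by the
basis vector of weight $\ep_j$, in all possible ways and up to a nonzero
scalar.

At step $i$ every term of $w$ has at most $k_i$ factors belonging to $I_i$.
Let $\eta_1,\dots,\eta_{k_i}$ be the weights of these factors in some
tensor occurring in the leading component. Apply the product of the
operators $X_{\ep_j-\eta_l}$, with a different unused available $j$ for
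each $l$. This product is injective on the span of the tensors having
exactly these factors in $I_i$, and it annihilates the other terms. Now
$G_i$ fixes the $L(\nu)$-part, so $KG_i$ acts on the $M$-part alone. If
$z_i=1$, apply the idempotent, and then an operator $\theta_ig$ with
$g\in G_i$ that does not annihilate the leading component. If $z_i=0$, then
all surviving terms have $z_i=0$, and we do nothing. After step $N$ move
the remaining tensor factors to unused available coordinates in the same
way.

Let $U$ be the set of the $d$ coordinates used, and let $\chi$ be the sum
of these coordinates. We have obtained a nonzero vector of $Y$ in the
tensor product of the top $\chi$-weight spaces of $M$ and $L(\nu)$. By
(F3), the first is irreducible under the Levi subgroup defined by $\chi$.
The subgroup $SL(U)$ acts trivially on it, since all its coordinates in $U$
equal $\lambda_1$. The second is the irreducible $GL(U)$-module with
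highest weight $\nu$. So their product is irreducible under the Levi
subgroup and lies in $Y$. But it has a weight conjugate to $\lambda+\nu$,
a contradiction.
\end{proof}

For a partition $\nu$ let $\Phi(\nu)$ be the $GL(V)$-module
$\bigotimes\Lambda^{h_j}V$, where the $h_j$ are the column heights of
$\nu$.

\begin{proposition}\label{poly}
Let $\nu$ be a restricted partition of $d=o(n)$. Let $\chi$ be a
cocharacter of $GL(V)$ with $m$ nonzero weights on $V$, counted with
multiplicity, where $md=o(n)$. Then
$\PP_{L(\nu)}(\chi\ge j)\asymp\PP_{\Phi(\nu)}(\chi\ge j)$ for
$1\le j\le p-1$.
\end{proposition}

\begin{proof}
For a nonnegative integer vector $\beta=(\beta_1,\dots,\beta_k)$ of fixed
length, let $|\beta|=\sum\beta_i$, and let $\PP(\beta)$ be the probability
that the first $k$ coordinates form $\beta$.

We start with two remarks on an arbitrary nonzero submodule of
$V^{\otimes d}$. If $\mu_i>0=\mu_j$, then $X_{ji}$ is injective on the
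$\mu$-weight space. A weight has at least $n/2$ zero coordinates $j>k$ and
at most $d$ nonzero ones. Counting the pairs $(\mu,j)$ gives
\begin{equation}\label{step}
\PP(\beta+\ep_i)\le\frac{2d}n\,\PP(\beta),\qquad 1\le i\le k.
\end{equation}
Next, fix $\beta$ with $\PP(\beta)>0$ and let $d_1=d-|\beta|\to\infty$. By
the same injectivity, the largest multiplicity among the weights beginning
with $\beta$ is that of the $\binom{n-k}{d_1}$ weights whose other
coordinates are $0$ or $1$. For fixed $\epsilon>0$, the number of weights
beginning with $\beta$ and having at most $(1-\epsilon)d_1$ other nonzero
coordinates does not exceed
\[
2^{d}\sum_{i\le(1-\epsilon)d_1}\binom{n-k}i
=o\Bigl(\binom{n-k}{d_1}\Bigr).
\]
So, conditionally on $\beta$, with probability $1-o(1)$ a weight has
$d-o(d)$ coordinates equal to $1$. Call such weights {\em typical}.

We prove by induction on $|\beta|$ that
\begin{equation}\label{pt}
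\PP_{L(\nu)}(\beta)\asymp\PP_{\Phi(\nu)}(\beta)\qquad
\text{for }|\beta|\le p-1 .
\end{equation}
For $\beta=0$ both sides tend to $1$. For bounded $d$ the two modules have
bounded weight multiplicities and, by (F2), the same weights, so
(\ref{pt}) holds. Let $d\to\infty$.

Suppose first that $v\le p-1$, $q_{v-1}(\nu)\gtrsim d$, and all
$\beta_i\le v$. We show that both sides of (\ref{pt}) are
$\asymp(d/n)^{|\beta|}$. The upper bounds follow from (\ref{step}).

For $\Phi(\nu)$, group the columns by their indices modulo $v$. Each group
has total height $\gtrsim d$. By typicality and symmetry, the tensor
product for one group gives any vector $\alpha\in\{0,1\}^k$ with
probability $\asymp(d/n)^{|\alpha|}$. Since $\beta$ is a sum of $v$ such
vectors, the lower bound follows.

For $L(\nu)$, let $\mu$ be a typical weight beginning with $k$ zeros. Let
$J$ be a set of $|\beta|$ coordinates at which $\mu$ equals $1$, and put
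$\mu'=\mu+\beta-\sum_{j\in J}\ep_j$. By Proposition~\ref{sym} and symmetry,
the vectors fixed by $k$ given idempotents $\Sigma_{I_a}$ form a subspace
of dimension $\gtrsim\dim L(\nu)_\mu$. Applying (\ref{merge}) to subsets of
sizes $\beta_a$ in these $I_a$, we get
$\dim L(\nu)_{\mu'}\gtrsim\dim L(\nu)_\mu$. This is uniform in $\mu$, since
the proposition applies to every sequence of typical weights. Each $\mu$
admits $\gtrsim d^{|\beta|}$ sets $J$, and each $\mu'$ arises at most
$n^{|\beta|}$ times. This gives the lower bound.

If $q_{p-2}(\nu)\gtrsim d$, then (\ref{pt}) is proved. So we may assume
that $q_{v-1}(\nu)\gtrsim d$ and $q_v(\nu)=o(d)$ for some $v\le p-2$. Write
$\nu=\lambda+\nu'$, where $\lambda$ consists of the first $v$ columns. Both
partitions are restricted. The preceding argument gives (\ref{pt}) for
$\lambda$, since both sides vanish if some $\beta_i>v$.

Apply Lemma~\ref{tens} to $M=L(\lambda)$ and $\nu'$. Take $N\to\infty$ with
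$|\nu'|=o(N)$ and $N=o(d)$, sets of size $[n/2N]$, and the torus $T_0$ of
the first $k$ coordinates. Condition on any possible value $\alpha$ of
these coordinates; there are boundedly many. With probability $1-o(1)$ a
weight $\mu$ of $M$ is typical and has a number of ones in the first set
that tends to infinity. Choose the $v$-sets of Proposition~\ref{sym} so
that as many as possible lie in the first set. Then the common kernel of
their idempotents on $M_\mu$ has dimension $o(\dim M_\mu)$. By
(\ref{merge}), these idempotents annihilate the $\mu$-weight spaces of the
composition factors forming $M^-$. Hence
$\dim M^-_\alpha=o(\dim M_\alpha)$, and the lemma gives
\[
\PP_{L(\nu)}(\beta)\sim\sum_\alpha
\PP_{L(\lambda)}(\alpha)\,\PP_{L(\nu')}(\beta-\alpha).
\]
The analogous formula for $\Phi$ is an equality. Choose $i$ with
$\beta_i>0$. In both sums the term $\alpha=0$ is negligible compared with
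the term $\alpha=\ep_i$, by (\ref{step}) for $\nu'$. Corresponding terms
with $\alpha\ne0$ have the same order by induction. This proves (\ref{pt}).

Finally, consider the nonnegative vectors $\beta$ supported on coordinates
where $\chi$ is positive and such that $|\beta|\le j\le\chi(\beta)$. Let
$\PP(\beta)$ now denote the probability that a weight agrees with $\beta$
on the support of $\beta$. A weight with $\chi\ge j$ is coordinatewise at
least one such $\beta$. So (\ref{step}) gives
$\PP(\chi\ge j)\lesssim\sum\PP(\beta)$. Conversely, given agreement with
$\beta$, all other coordinates in the support of $\chi$ vanish with
probability $1-O(md/n)$. The resulting events are disjoint. Thus
$\PP(\chi\ge j)\asymp\sum\PP(\beta)$ for both modules. Only finitely many
$\beta$ occur up to permutations, so (\ref{pt}) completes the proof.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{mt}]
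First let $\om$ be restricted, $M=M(\om)$, and $\Phi=\Phi(\om)$. We show
that
\begin{equation}\label{three}
R_M(x)\asymp\PP_M(\tau\ge t)\asymp\PP_\Phi(\tau\ge t)
\end{equation}
for every sequence of triples $(G,x,\om)$. This is equivalent to a bound
depending only on $p$. By (F1), the three numbers vanish simultaneously,
and we assume that they are nonzero. In each rank there are finitely many
restricted weights and classes of elements $x$. So we assume that
$n\to\infty$ and that the type of $G$ is fixed. Put $s=s(x)$.

\smallskip
{\em Step 1. Suppose that $s$ is bounded or $s\ell=o(n)$.}
We may assume that each of $h_1,\dots,h_{p-1}$ is either $\asymp n$ or
$o(n)$, missing heights being $0$. Let $\lambda$ be the sum of those of the
first $p-1$ summands of $\om$ whose height is $\asymp n$. Put
$u=\lambda^{(1)}$, and let $d$ be the total height of all other summands.
We may assume that $u$ is constant and that either $d\gtrsim n$ or
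$d=o(n)$. A summand of height $h$ contributes one or two columns, each of
length $\asymp h$, to the partition $(\om^{(a)})$. In particular,
$q_{u-1}(\lambda)\gtrsim n$ if $\lambda\ne0$.

{\em Case 1: $u\ge p-1$ or $d\gtrsim n$.} Let $\gamma$ be a long root.
If $u\ge p-1$, then $q_{p-2}(\om)\gtrsim n$, and $\gamma^\vee$ takes the
value $u$ on $\Phi(\lambda)$ with probability $\gtrsim1$.

If $u\le p-2$, all summands of $\om-\lambda$ have height $o(n)$. As
$d\gtrsim n$, we again have $q_{p-2}(\om)\gtrsim n$. These summands can be
divided into $p-1$ groups, each of total height $\gtrsim n$. On a factor of
height $h$ we have $\gamma^\vee\ne0$ with probability $\gtrsim h/n$. So
with probability $\gtrsim1$ this happens for some factor in every group.

In both situations Lemma~\ref{prob}(i) and (\ref{root}) give
$\PP_\Phi(\tau\ge t)\gtrsim1$. Moreover,
$\dim X_\gamma^{p-1}M\gtrsim\dim M$. Indeed, otherwise
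Proposition~\ref{dense} applies along a subsequence with $v=p-1$. It shows
that the composition factors $L_{p-1}$ for $\mathfrak s_1$ have total
dimension $\gtrsim\dim M$. Each of them contributes to the rank of
$X_{\gamma_1}^{p-1}$, a contradiction.

Now $X_\gamma$ is the value at $c=0$ of $(x_\gamma(c)-1)/c$, and the root
elements $x_\gamma(c)$ lie in the closure of the class of $x$. So
$R_M(x)\gtrsim1$. With (\ref{up}) this proves (\ref{three}).

{\em Case 2: $u\le p-2$ and $d=o(n)$.} Here $sd=o(n)$ and $s=o(n)$. Also
$s$ is bounded unless $\lambda=0$. Write $\om=\lambda+\nu+(\nu')^*$, where
$\nu,\nu'$ are restricted partitions with $|\nu|+|\nu'|=d$, the star
denotes the highest weight of the dual, and $\nu'=0$ outside type $A$. Put
$M_0=M(\lambda)$ and $Q=M_0\otimes L(\nu)\otimes L(\nu')^*$.

Suppose that $\lambda\neq0$. On $M_0$ we have
$|\gamma_a^\vee|\le u\le p-2$, so Proposition~\ref{dense} applies with
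$v=u$. It follows that for a random weight $\mu$ of $M_0$ the number of
sites with $\gamma_a^\vee(\mu)=u$ is linear. At such a site $\mu$ has the
same coordinates as $\lambda$ has at the first site. Since $\tau$ involves
boundedly many sites, symmetry shows that $\tau$ takes its largest value
$\tau(\lambda)$ on $M_0$ with probability $\gtrsim1$. The same is clear for
$\Phi(\lambda)$. We have obtained two facts, both trivial for $\lambda=0$.
\begin{itemize}
\item[(A)] $\PP_{M_0}(\tau\ge j)\asymp\PP_{\Phi(\lambda)}(\tau\ge j)$ for
all $j$.
\item[(B)] Conditionally on any possible event $\tau\ge j$, and uniformly
in $j$, the number of coordinates of a weight of $M_0$ equal to $\lambda_1$
is linear. In type $A$ the same holds for $\lambda_n$.
\end{itemize}

Apply Lemma~\ref{tens} to $M_0$ and $\nu$, with $T_0$ the image of $\tau$.
Choose $N$ with $d=o(N)$ and $N=o(n)$, and sets of size $[r/2N]$ avoiding
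the support of $\tau$. Let a subscript $\ge j$ denote the sum of the
$\tau$-weight spaces of weight at least $j$. By (B) and symmetry,
$\dim(M_0^-)_{\ge j}=o(\dim(M_0)_{\ge j})$. Hence, uniformly in
$j\in\mathbb Z$,
\[
\dim M(\lambda+\nu)_{\ge j}\sim\dim(M_0\otimes L(\nu))_{\ge j}.
\]
A weight of $L(\nu)$ changes only $o(n)$ coordinates. So in type $A$ the
module $M(\lambda+\nu)$ inherits (B) for its smallest coordinate
$\lambda_n$, and we can apply the lemma again, to its dual and $\nu'$. In
all types we get $\dim M_{\ge j}\sim\dim Q_{\ge j}$ uniformly in $j$. In
particular, $\dim M\sim\dim Q$. By (A), Proposition~\ref{poly}, and
Lemma~\ref{prob}(i),(ii),
\begin{equation}\label{wts}
\PP_M(\tau\ge t)\sim\PP_Q(\tau\ge t)\asymp\PP_\Phi(\tau\ge t).
\end{equation}

It remains to pass from weights to blocks. Using $V_0$, enlarge the $V_i$
to independent subspaces of dimension $2p+2$, nondegenerate and mutually
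orthogonal if there is a form. They define commuting subsystem subgroups
$H_i\ni x_i$ of type $A_{2p+1}$, $C_{p+1}$, or $D_{p+1}$. Call a
composition factor $F=\bigotimes F_i$ of $M$ under $H_1\cdots H_s$
{\em small} if $\gamma^\vee\le p-1$ on its weights for all long roots
$\gamma$ of all $H_i$. Then the $F_i$ are restricted and have bounded
dimension. If a small $F$ has a weight with $\tau\ge t$, then
$R_F(x)\gtrsim1$ by (F1) and Lemma~\ref{prob}(iii).

Let $F$ not be small, so that $\gamma^\vee$ reaches $p$ on some $F_i$. At
most $p$ of the Steinberg factors of $F_i$ suffice for this. They have
bounded dimension, and $\gamma^\vee$ is symmetrically distributed on the
product of the others. So $\PP_F(\gamma^\vee\ge p)\gtrsim1$. Hence the
factors that are not small account for a proportion
$\lesssim s\,\PP_M(\gamma^\vee\ge p)$ of $\dim M$, where $\gamma$ is any
long root.

If $\gamma^\vee\ge p$ on a weight vector of $Q$ that is a product of weight
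vectors, then $L(\nu)$ or $L(\nu')^*$ contributes a positive amount,
because $u\le p-2$. Lowering this amount by one with the help of
(\ref{step}), and then using (\ref{root}), we obtain
\[
s\,\PP_M(\gamma^\vee\ge p)\lesssim s\,\PP_Q(\gamma^\vee\ge p)\lesssim
\frac{sd}n\,\PP_Q(\gamma^\vee\ge p-1)=o\bigl(\PP_Q(\tau\ge t)\bigr).
\]
By (\ref{wts}), almost all of $\dim M_{\ge t}$ comes from small factors. So
$R_M(x)\gtrsim\PP_M(\tau\ge t)$. Now (\ref{up}) and (\ref{wts}) give
(\ref{three}).

\smallskip
{\em Step 2. Suppose that $s\to\infty$ and $s\ell\lesssim n$.}
Write the ratio of the largest of the numbers in (\ref{three}) to the
smallest as $D^{2t}$, and assume that $D\to\infty$. Take $x'$ as in the
last part of Lemma~\ref{thin}. Since $\ell=o(n)$ and
$s(x')\le s/D+O(1)$, Step 1 applies to $x'$. By Lemma~\ref{thin} and
(\ref{up}), the ratio for $x$ is $O(D^t)$, a contradiction.

\smallskip
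{\em Step 3. Suppose that $s\to\infty$ and $s\ell/n\to\infty$.}
Then $\ell\to\infty$. Let $x'$ be a product of
$s'=\max\{p,\lceil n/\ell\rceil\}$ of the $x_i$. By Steps 1 and 2,
(\ref{three}) holds for $x'$. In view of Lemma~\ref{thin} and (\ref{up}),
it suffices to show that $\PP_\Phi(\tau'\ge t)\gtrsim1$.

If there is a spin factor, then $s'$ is bounded. On this factor $\tau'$
takes its largest value, which is at least $s'\ge t$, with probability
$\gtrsim1$. Suppose there is none. We have $s'=o(n)$ and $s'h\lesssim n$
for every height $h$ occurring in $\om$. For $j\le\min\{t,h\}$, a random
$h$-subset of the basis of $V$ contains $j$ vectors of positive
$\tau'$-weight and none of negative weight with probability
$\asymp(s'h/n)^j$. If $h_1\gtrsim\ell$, use this with $h=h_1$ and $j=t$. If
$h_1=o(\ell)$, divide the factors into $t$ groups of total height
$\gtrsim\ell$ and use it with $j=1$. In each case Lemma~\ref{prob}(i) gives
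the required bound.

Every sequence has a subsequence covered by one of the three steps. So
(\ref{three}) is proved.

\smallskip
{\em Step 4. Arbitrary $\om$.} Frobenius twists do not change Jordan forms.
So $\phi(x)$ has the Jordan form of $x$ on $M=\bigotimes_jM(\om^j)$, and
$\Phi(\om)=\bigotimes_j\Phi(\om^j)$. We know (\ref{three}) for each factor
and each $t$, with constants depending only on $p$. The upper bound follows
from (\ref{up}) and Lemma~\ref{prob}(i),(ii).

For the lower bound, choose independently a Jordan block in each
$M(\om^j)$, with probability proportional to its size $\xi_j+1$. By
(\ref{three}) and Lemma~\ref{prob}(i),(ii),
$\PP(\sum\xi_j\ge t)\gtrsim P_t(\om,x)$. The $\langle x\rangle$-module $M$
is the direct sum of the tensor products of such blocks. So
Lemma~\ref{prob}(iii) gives $R_M(x)\ge p^{-t}\,\PP(\sum\xi_j\ge t)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c1} and~\ref{c2}]
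By (F1), $n_\phi(x)\ge1$, so we may assume that $r$ is large. For fixed $k$
we have
\begin{equation}\label{dim}
\dim\phi\gtrsim r^{\min\{\ell,k\}} .
\end{equation}
It suffices to check this for restricted $\om$. If some summand has height
at least $k$, the Weyl orbit of $\om$ is large enough. Otherwise take a sum
$\om'$ of some of the summands with $\min\{\ell,k\}\le\ell(\om')\le2k$.
There is a dominant weight $\mu\le\om'$ with $\ell(\om')$ coordinates
$\pm1$ and the others zero. By (F2), $\mu+\om-\om'$ is a weight of $\phi$.
Its orbit is at least as large as that of $\mu$, which gives (\ref{dim}).

Take $x'$ from Lemma~\ref{thin} with $D=s(x)$. It has boundedly many
factors and the same $e_1,\dots,e_{p-1}$ as $x$, and
$0<P_{p-1}(\om,x')\le2P_{p-1}(\om,x)$. On a spin factor $\tau'$ is maximal
with probability $\gtrsim1$. On any other factor of height $h$, it is at
least $e_1+\dots+e_j$ with probability $\gtrsim r^{-j}$ for
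$j\le\min\{h,p-1\}$. Hence always $P_{p-1}(\om,x)\gtrsim r^{1-p}$, and
$P_{p-1}(\om,x)\gtrsim r^{-\kappa}$ if no spin weight occurs.

Let $\sigma_x(\om)\ge p-1+kc_x$. If a spin weight occurs, then
$\ell\ge r-1$. Otherwise deleting any $k$ boxes leaves a sum of at least
$p-1$, so $\ell\ge\kappa+k$. In both cases Theorem~\ref{mt} and
(\ref{dim}), with $k+p-1$ in place of $k$, give $n_\phi(x)\gtrsim r^k$.

Now let $m$ and $\ell$ be bounded. Then $\dim\phi\asymp r^\ell$, by
(\ref{dim}) and the inequality $\dim\phi\le\dim\Phi(\om)$. The distribution
of $\tau$ on $\Phi(\om)$ is the same as on $\bigotimes\Lambda^{h_j}V$. A
basis vector of the latter module with $\tau\ge p-1$ involves, with
multiplicity, at least $\kappa$ of the boundedly many basis vectors of $V$
of positive weight. So $P_{p-1}(\om,x)\asymp r^{-\kappa}$, and
Corollary~\ref{c2} follows.

Finally, put $a=k+\lceil(p-1)/c_x\rceil$ and
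$\om=(1+p+\dots+p^{a-1})\om_1$. Then $\sigma_x(\om)\ge p-1+kc_x$ and
$\ell-\kappa=k$. So the exponent in Corollary~\ref{c1} is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
On the $j$th factor of $\Phi(\om)$ the variable $|\tau|$ equals $1$ with
probability $\asymp h_j/r$ and is $0$ otherwise. By Lemma~\ref{prob}(i), we
need the probability of at least $p-1$ ones. Given the positions of the
first $v-1$ ones, another occurs with probability
$\lesssim\min\{1,(h_v+h_{v+1}+\cdots)/r\}$. This gives the upper bound. For
$1\le v\le p-1$, the factors with $j\equiv v\pmod{p-1}$ have total height
at least $(h_v+h_{v+1}+\cdots)/(p-1)$. Requiring a one in each of these
$p-1$ classes gives the lower bound.
\end{proof}

\begin{remark}
Let $y\in G$ have order $p^{j+1}$ and put $x=y^{p^j}$. A block of $\phi(y)$
splits into at most $p^j$ blocks of $\phi(x)$, and it has size greater than
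$tp^j$ exactly when one of them has size greater than $t$. So
Theorem~\ref{mt} also gives the number of blocks of $\phi(y)$ of size
greater than $tp^j$, up to a factor depending only on the order of $y$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Fe} W. Feit, {\em The representation theory of finite groups},
North-Holland, Amsterdam, 1982.

\bibitem{Gr} J. A. Green, {\em Polynomial representations of $GL_n$},
Lecture Notes in Math. 830, Springer, Berlin, 1980.

\bibitem{Jac} N. Jacobson, A note on three dimensional simple Lie algebras,
{\em J. Math. Mech.} 7 (1958), 823--831.

\bibitem{Ja} J. C. Jantzen, {\em Representations of algebraic groups},
2nd ed., Amer. Math. Soc., Providence, 2003.

\bibitem{KLT} A. Kleshchev, M. Larsen, and P. H. Tiep, Level, rank, and
tensor growth of representations of symmetric groups, arXiv:2212.06256.

\bibitem{MT} R. A. Moser and G. Tardos, A constructive proof of the general
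Lov\'asz local lemma, {\em J. ACM} 57 (2010), no.~2, Art.~11.

\bibitem{Pr} A. A. Premet, Weights of infinitesimally irreducible
representations of Chevalley groups over a field of prime characteristic,
{\em Math. USSR-Sb.} 61 (1988), 167--183.

\bibitem{Re} A.-M. Retegan, Minimum codimension of eigenspaces in
irreducible representations of simple linear algebraic groups,
arXiv:2212.03643.

\bibitem{Sm} S. D. Smith, Irreducible modules and parabolic subgroups,
{\em J. Algebra} 75 (1982), 286--289.

\bibitem{Sump} I. D. Suprunenko, Minimal polynomials of elements of order
$p$ in irreducible representations of Chevalley groups over fields of
characteristic $p$, {\em Trudy Inst. Mat. SO RAN} 30 (1996), 126--163.

\bibitem{Supl} I. D. Suprunenko, On Jordan blocks of elements of order $p$
in irreducible representations of classical groups with $p$-large highest
weights, {\em J. Algebra} 191 (1997), 589--627.

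\bibitem{Su01} I. D. Suprunenko, On an asymptotic behavior of elements of
order $p$ in irreducible representations of the classical algebraic groups
with large enough highest weights, {\em Proc. Amer. Math. Soc.} 129 (2001),
2581--2589; arXiv:math/0003223.

\bibitem{Su18} I. D. Suprunenko, Special composition factors in
restrictions of representations of special linear and symplectic groups to
subsystem subgroups with two simple components, {\em Tr. Inst. Mat.} 26
(2018), no.~1, 113--133.

\bibitem{SBO} I. D. Suprunenko, T. S. Busel, and A. A. Osinovskaya, Special
factors in the restrictions of irreducible modules of classical groups to
subsystem subgroups with two simple components, {\em Trudy Inst. Mat. i
Mekh. UrO RAN} 29 (2023), no.~4, 259--273.

\end{thebibliography}

\end{document}
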